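\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title[Split regular covers of rational double points]{Split regular covers of rational double points:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent, strictly Henselian, Gorenstein rational surface singularity in which $30$ is a unit. We give a short proof that $R$ is a direct summand of a module-finite regular extension. In mixed characteristic this is a theorem of Carvajal-Rojas, Ma, Polstra, Schwede, and Tucker. We find an ADE relation among generators of the maximal ideal of $R$ itself, rather than of its completion. The cover is then a single tensor product, formed from Klein's polynomials over $\Z[1/30]$.
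\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the rational double points are the quotients of the plane by nontrivial finite subgroups of $\mathrm{SL}_2$, and the quotient maps were written down by Klein \cite{Klein}. Artin constructed regular covers in positive characteristic \cite{Artin}. The mixed characteristic case of the following statement is the main theorem of Carvajal-Rojas, Ma, Polstra, Schwede, and Tucker \cite[Theorem A]{CMPST}. The purpose of this article is to give it a simpler proof.

\begin{mainthm}\label{thm.A}
Let $(R,\m,k)$ be an excellent, strictly Henselian, Gorenstein rational singularity of dimension $2$ with $\Char k\neq 2,3,5$; for instance, $R$ may have mixed characteristic $(0,p>5)$. Then there is a module-finite extension $R\subset T$, split as a map of $R$-modules, with $T$ a regular local ring. Moreover, unless it is regular, $R$ is a rational double point.
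\end{mainthm}

The proof in \cite{CMPST} begins by classifying equations, building on work of Lipman \cite[\S\S24--25]{Lipman}. In types $\mathrm D_n$ and $\mathrm E_7$ the coordinates are limits of infinite sequences of substitutions, so they are found only in $\widehat R$. The covers are towers of cyclic covers, except in type $\mathrm E_8$, where Klein's polynomials are substituted into a Cohen presentation of $\widehat R$. The return from $\widehat R$ to $R$ uses Lipman's results on class groups and Elkik's approximation theorem.

Hayashi \cite{Hayashi} recently extended the $\mathrm E_8$ construction to every type, for complete rings with algebraically closed residue field, and showed that these are invariant rings of linearly reductive group schemes. This reproves Theorem~\ref{thm.A} for such rings, with the classification of \cite{CMPST} and the computation of the invariant rings over $k$ as input. Svoray \cite{Svoray} obtains ADE equations in all dimensions from a hypothesis on Cohen--Macaulay type, also for complete rings.

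Our main observation is that the equations can be found in $R$ itself, and more quickly.

\begin{mainthm}\label{thm.B}
Let $R$ be as in Theorem~\ref{thm.A} and not regular. Then, for any prescribed units $\alpha,\beta\in R$, there are generators $x,y,z$ of $\m$ such that
\[
x^2=
\begin{cases}
\alpha y^2+\beta z^n & \mathrm A_{n-1}\quad(n\geq 2),\\
\alpha y^2z+\beta z^{n+1} & \mathrm D_{n+2}\quad(n\geq 2),\\
\alpha y^3+\beta z^4 & \mathrm E_6,\\
\alpha y^3+\beta yz^3 & \mathrm E_7,\ \text{or}\\
\alpha y^3+\beta z^5 & \mathrm E_8.
\end{cases}
\]
\end{mainthm}

This contains \cite[Theorem B]{CMPST}. Indeed, suppose $R=S/(f)$ with $(S,\n)$ regular of dimension $3$ and $f\in\n^2$, and take $\alpha=\beta=-1$. The relation lifts to an element of $(f)$ outside $\n^3$, which must be a unit multiple of $f$.

Three things shorten the argument. First, the infinite substitutions that produce the coordinates in types $\mathrm D_n$ and $\mathrm E_7$ are replaced by lifting one simple root of a cubic. A single limit remains, and it serves only to show that $n$ is finite. Second, the non-rational equations are excluded by an ideal containment, with no analysis of the singularities of blowups. Third, Theorem~\ref{thm.B} gives a homomorphism to $R$ from an ADE hypersurface over $\Z[1/30]$, and finite split extensions survive arbitrary base change. Thus we need no cyclic covers, class groups, group schemes, or generators of invariant rings, and nothing has to be descended from $\widehat R$.

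We prove Theorem~\ref{thm.B} in Section~\ref{sec.equations} and Theorem~\ref{thm.A} in Section~\ref{sec.covers}. No result of \cite{CMPST}, \cite{Hayashi}, or \cite{Svoray} is assumed; borrowed arguments are credited where they occur.

\section{Preliminaries}

From now on $(R,\m,k)$ is as in Theorem~\ref{thm.A}. We assume that $R$ is not regular, since otherwise we may take $T=R$.

\subsection{Hensel's lemma}
A bar over a polynomial denotes reduction modulo $\m$. For any $P\in R[U]$, monic or not, a simple root of $\overline P$ in $k$ lifts to a root of $P$ in $R$ \cite[Tag 04GG]{Stacks}. The field $k$ is separably closed, hence infinite, and $\Char k\neq2,3,5$. So cubic polynomials over $k$ split, and units of $R$ have $r$th roots for $2\leq r\leq 5$.

\subsection{Rational surface singularities}
Rationality means that $R$ is normal and that $H^1(W,\cO_W)=0$ for a resolution $W\to\Spec R$. The same vanishing then holds for every normal $W$ that is proper and birational over $\Spec R$ \cite[Proposition 1.2]{Lipman}. Since $R$ is excellent, $\widehat R$ is a normal domain. We use the vanishing only through the following case of the Brian\c{c}on--Skoda theorem of Lipman and Teissier \cite{LT}, whose standard proof we recall.

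\begin{lemma}\label{lem.BS}
If $J=(a,b)$ is a nonzero ideal, then every element of $R$ integral over $J^2$ lies in $J$.
\end{lemma}

\begin{proof}
Let $W$ be the normalized blowup of $J$. The sections $a,b$ generate the line bundle $L=J\cO_W$, so the Koszul complex $0\to\cO_W\to L^{\oplus2}\to L^2\to0$ is exact. An element integral over $J^2$ is a section of $L^2$, because $W$ is normal. As $H^1(W,\cO_W)=0$, it equals $as+bt$ with $s,t\in H^0(W,L)\subset H^0(W,\cO_W)=R$.
\end{proof}

The next argument is also standard; compare \cite[Lemma 4.1]{CMPST}.

\begin{lemma}\label{lem.double}
The ideal $\m$ is minimally generated by three elements $x,y,z$ with $x^2\in\m\cdot(y,z)$. Furthermore, $R$ is a rational double point: $\widehat R\cong S/(f)$ with $(S,\n)$ regular of dimension $3$ and $f\in\n^2\smallsetminus\n^3$.
\end{lemma}

\begin{proof}
Let $J=(y,z)$ be a minimal reduction of $\m$. Lemma~\ref{lem.BS} gives $\m^2\subset J$, so $\m/J$ lies in the socle of the Artinian Gorenstein ring $R/J$. Hence $\m=(x,y,z)$ for some $x$. These generators are minimal because $R$ is not regular, so writing $x^2=ay+bz$ forces $a,b\in\m$. Finally, $R$ has multiplicity $\ell(R/J)=2$ and embedding dimension $3$, and the last assertion follows from Cohen's structure theorem.
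\end{proof}

\section{Equations of strictly Henselian rational double points}
\label{sec.equations}

By \emph{coordinates} we mean three generators $x,y,z$ of $\m$. All equations in this section hold in $R$, and their coefficients are arbitrary elements of $R$. After a change of coordinates we reuse the same letters for the new coordinates and coefficients.

We first record how to remove $x$ from a coefficient that is not a unit.

\begin{lemma}\label{lem.square}
Let $x,y,z$ be coordinates, $h\in R$, and $I\subset(y,z)$ an ideal. If $x^2\in h+\m I$, then after a change of $x$ alone we have $x^2\in h+(y,z)I$.
\end{lemma}

\begin{proof}
Write $x^2=h+2ax+b$ with $a\in I$ and $b\in(y,z)I$. Then $(x-a)^2=h+b+a^2$.
\end{proof}

The two conditions in the next lemma, and the division into cases that follows, are familiar from the theory of simple curve singularities; see \cite[Chapter 8]{Yoshino} and \cite{Svoray}.

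\begin{lemma}\label{lem.exclude}
For all coordinates, $x^2\notin(y,z)^4$ and $x^2\notin(y,z^2)^3$.
\end{lemma}

\begin{proof}
Either containment makes $y,z$ a system of parameters, hence a regular sequence. If $x^2\in(y,z)^4$, then $x\in(y,z)$ by Lemma~\ref{lem.BS}. If $x^2\in(y,z^2)^3$, then $(xz)^2\in(y,z^2)^4$, so $xz\in(y,z^2)$ by Lemma~\ref{lem.BS}. Cancelling $z$ modulo $y$ again gives $x\in(y,z)$. But $\m$ needs three generators.
\end{proof}

\begin{lemma}\label{lem.cases}
There are coordinates in which one of the following holds:
\begin{enumerate}
\item $x^2=z^\epsilon(y^2+cz^2)$ with $\epsilon\in\{0,1\}$;
\item $x^2=ay^3+by^2z^2+cyz^3+dz^4$ with $a$ a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem.double} and Lemma~\ref{lem.square}, with $I=(y,z)$, give $x^2=q(y,z)$ for a quadratic form $q\in R[Y,Z]$. If $\overline q\neq0$, a linear change of $y,z$ makes the coefficient of $Y^2$ a unit. Completing the square in $y$ and rescaling $y$ gives (1) with $\epsilon=0$.

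If $\overline q=0$, then Lemma~\ref{lem.square}, with $I=(y,z)^2$, gives $x^2=g(y,z)$ for a cubic form $g\in R[Y,Z]$. Here $\overline g\neq0$, since otherwise one more application would give $x^2\in(y,z)^4$. Now $\overline g$ is a product of three linear forms. So after a linear change of $y,z$, either $Z$ is a simple factor of $\overline g$, or $\overline g$ is a nonzero multiple of $Y^3$.

In the first case, the simple root $0$ of $\overline g(1,U)$ lifts to a root $t$ of $g(1,U)$. Taking $z-ty$ as the new $z$, we get $x^2=z\,q'(y,z)$, where $q'$ is a quadratic form whose coefficient of $Y^2$ is a unit. Completing the square in $y$ and rescaling $y$ gives (1) with $\epsilon=1$.

In the second case, $x^2\in ay^3+\m(y,z)^3$ with $a$ a unit, and Lemma~\ref{lem.square} gives $x^2\in ay^3+(y,z)^4$. Absorbing the terms in $y^4$ and $y^3z$ into $ay^3$ gives (2).
\end{proof}

The following proof combines the termination arguments given for types $\mathrm A$ and $\mathrm D$ in \cite[Section 3]{CMPST}.

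\begin{proposition}[Types $\mathrm A$ and $\mathrm D$]\label{prop.AD}
In case \textup{(1)}, there are coordinates with $x^2=z^\epsilon(y^2+cz^n)$, where $n\geq2$ and $c$ is a unit.
\end{proposition}

\begin{proof}
Suppose that this equation holds with $n\geq 2$ and $c\in\m$. Write $c=2\lambda x+2\mu y+\nu z$, and put $x'=x-\lambda z^{n+\epsilon}$ and $y'=y+\mu z^n$. Then
\[
x'^2=z^\epsilon\bigl(y'^2+(\nu+\lambda^2z^{n+\epsilon-1}-\mu^2z^{n-1})\,z^{n+1}\bigr),
\]
which is an equation of the same form with $n+1$ in place of $n$. Start at $n=2$ and repeat. If $c$ never became a unit, the successive $x$ and $y$ would converge to elements $\hat x,\hat y\in\widehat R$ with $(\hat x,\hat y,z)=\m\widehat R$ and $\hat x^2=z^\epsilon\hat y^2$. Normality of $\widehat R$ would give $\hat x\in(\hat y)$, whereas $\m\widehat R$ needs three generators.
\end{proof}

In case (2) we complete cubes. If $a$ is a unit and $y'=y+bw/(3a)$, then
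\begin{equation}\label{eq.cube}
ay^3+by^2w\in ay'^3+(y'w^2,w^3).
\end{equation}
The substitutions below for $\mathrm E_6$ and $\mathrm E_8$ are essentially those of \cite[Section 3]{CMPST}, performed together. For $\mathrm E_7$ we imitate the classical step of splitting off the smooth branch of the $\mathrm E_7$ curve.

\begin{proposition}[Type $\mathrm E$]\label{prop.E}
In case \textup{(2)}, there are coordinates with $x^2=ay^3+a'M$, where $a,a'$ are units and $M$ is $z^4$, $yz^3$, or $z^5$.
\end{proposition}

\begin{proof}
Consider equations
\[
x^2=ay^3+by^2z^2+cyz^i+dz^j\qquad(a\text{ a unit}).
\]
We are given one with $(i,j)=(3,4)$. If $d\in\m$, Lemma~\ref{lem.square} with $I=(z^4)$ yields one with $(i,j)=(3,5)$. If now $c\in\m$, the lemma with $I=(yz^3)$ yields one with $(i,j)=(4,5)$. In that equation $d$ is a unit, for otherwise the lemma with $I=(z^5)$ would give $x^2\in(y^3,y^2z^2,yz^4,z^6)=(y,z^2)^3$, contrary to Lemma~\ref{lem.exclude}. This leaves two cases.

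\smallskip
\noindent\underline{Case 1}: $(i,j)=(n-1,n)$ with $n\in\{4,5\}$, and $d$ is a unit.

Apply \eqref{eq.cube} with $w=z^2$. The new terms lie in $(yz^{n-1},z^{n+1})$, so we get
\[
x^2=ay^3+cyz^{n-1}+dz^n
\]
with $a,d$ units. Next take $z+cy/(nd)$ as the new $z$. The last two terms become a form of degree $n$ in $y,z$, with coefficient $d$ at $z^n$ and $0$ at $yz^{n-1}$. Its terms divisible by $y^3$ lie in $\m y^3$, since $n\geq4$. Hence
\[
x^2=ay^3+by^2z^{n-2}+dz^n
\]
with $a,d$ units. Finally apply \eqref{eq.cube} with $w=z^{n-2}$. As $(yz^{2n-4},z^{3n-6})\subset\m z^n$, we get $x^2=ay^3+dz^n$ with $a,d$ units.

\smallskip
\noindent\underline{Case 2}: $(i,j)=(3,5)$, and $c$ is a unit.

Here $x^2=P(y)$, where $P(Y)=aY^3+bz^2Y^2+cz^3Y+dz^5$. We have
\[
P(z^2U)=z^5\,(azU^3+bzU^2+cU+d).
\]
The second factor reduces to $\overline cU+\overline d$, so it has a root $t\in R$. Taking $y-tz^2$ as the new $y$ removes the constant term of $P$ and replaces $c$ by the unit $c+2btz+3at^2z$. Thus
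\[
x^2=ay^3+y\,(cz^3+bz^2y)
\]
with $a,c$ units. Take $z+by/(3c)$ as the new $z$. By \eqref{eq.cube}, the expression in parentheses then lies in $cz^3+\m y^2$. So $x^2=ay^3+cyz^3$ with $a,c$ units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Lemma~\ref{lem.cases} and Propositions~\ref{prop.AD} and~\ref{prop.E} give one of the listed equations for some pair of units. In types $\mathrm A$ and $\mathrm D$, rescale $x$ to make the second unit $\beta$, and then $y$ to make the first unit $\alpha$. In type $\mathrm E$, rescale $y$ to make the first unit $\alpha$, and then $z$ to make the second unit $\beta$. This requires only $r$th roots of units with $r\leq5$.
\end{proof}

\section{Regular covers by base change}
\label{sec.covers}

Put $\Lambda=\Z[1/30]$ and $B=\Lambda[u,v]$. Klein \cite[Part I, Chapter II]{Klein} gives, for each type, homogeneous solutions $\xi,\eta,\zeta\in B$ of an equation $\xi^2=F(\eta,\zeta)$. To list them, set
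\begin{gather*}
\tau=uv(u^4-v^4),\qquad \omega=(u^4-v^4)^2+16u^4v^4,\qquad \chi=u^{12}-33u^8v^4-33u^4v^8+v^{12},\\
w=u^5v^5,\qquad s=u^{10}+11w-v^{10},\qquad \theta=(u^{10}+v^{10})(s^2+500sw-5^6w^2).
\end{gather*}
In the following table $n\geq2$ and $\delta=\frac12\deg\eta\cdot\deg\zeta$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & F(Y,Z) & \xi & \eta & \zeta & \delta\\ \hline
\mathrm A_{n-1} & Y^2-4Z^n & u^n-v^n & u^n+v^n & uv & n\\
\mathrm D_{n+2} & Y^2Z-4Z^{n+1} & uv(u^{2n}-v^{2n}) & u^{2n}+v^{2n} & u^2v^2 & 4n\\
\mathrm E_6 & Y^3-108Z^4 & \chi & \omega & \tau & 24\\
\mathrm E_7 & -108Y^3+YZ^3 & \tau\chi & \tau^2 & \omega & 48\\
\mathrm E_8 & Y^3+1728Z^5 & \theta & s^2-250sw+5^5w^2 & uvs & 120
\end{array}
\]
The identities can be checked by hand. The first two are immediate, and the next two both come from $\chi^2=\omega^3-108\tau^4$. For the last, use $(u^{10}+v^{10})^2=s^2-22sw+125w^2$, multiply by $125/s^6$, and put $r=125w/s$. It becomes
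\[
(r^2-22r+125)(r^2-4r-1)^2=(r^2-10r+5)^3+1728r,
\]
and both sides equal $r^6-30r^5+315r^4-1300r^3+1575r^2+978r+125$.

Each row therefore defines a homomorphism
\[
A:=\Lambda[X,Y,Z]/(X^2-F)\longrightarrow B,\qquad (X,Y,Z)\longmapsto(\xi,\eta,\zeta).
\]

\begin{proposition}\label{prop.Klein}
The ideal $(\eta,\zeta)B$ contains a power of $(u,v)$. The map $A\to B$ is finite and has an $A$-linear retraction.
\end{proposition}

\begin{proof}
Over a field in which $30\neq0$, the only common zero of $\eta$ and $\zeta$ is the origin. This is clear in types $\mathrm A$ and $\mathrm D$. At a nonzero point with $\tau=0$, exactly one of $uv$ and $u^4-v^4$ vanishes, so $\omega\neq0$. At a nonzero point with $uvs=0$, exactly one of $w$ and $s$ vanishes, so $s^2-250sw+5^5w^2\neq0$. Hence every prime of $B$ containing $\eta,\zeta$ contains $u,v$, and $(u,v)^N\subset(\eta,\zeta)$ for some $N$. By induction on degree, the monomials of degree less than $N$ generate $B$ as a $\Lambda[\eta,\zeta]$-module. In particular, $\eta,\zeta$ is a homogeneous system of parameters of $\Q[u,v]$. So $\eta,\zeta$ are algebraically independent, and $\Q[u,v]$ is free of rank $\deg\eta\cdot\deg\zeta$ over $\Q[\eta,\zeta]$.

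The polynomial $F$ is a squarefree nonunit of the factorial ring $\Lambda[Y,Z]$, in which $2$ is invertible. Therefore $A$ is a normal domain.\footnote{If $a+bX$ is integral, with $a,b\in\Q(Y,Z)$, then its trace $2a$ and norm $a^2-b^2F$ lie in $\Lambda[Y,Z]$. Hence so do $a$ and $b^2F$, and so does $b$ because $F$ is squarefree.} It is finite of degree $2$ over $\Lambda[Y,Z]$, which embeds in $B$. It follows that $A\to B$ is injective, of generic degree $\delta$.

Let $B_e=\Lambda[u^e,v^e,uv]$, the span of the monomials $u^iv^j$ with $i\equiv j\pmod e$. The extension $B_e\subset B$ has generic degree $e$, and it is split by discarding all other monomials. Take $e=n$ in type $\mathrm A_{n-1}$, $e=2n$ in type $\mathrm D_{n+2}$, and $e=1$ in type $\mathrm E$. Then $A\subset B_e$, with generic degree $\delta/e\in\{1,2,24,48,120\}$, a unit of $\Lambda$. Since $A$ is normal, the field trace divided by $\delta/e$ is a retraction $B_e\to A$. Compose the two retractions.
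\end{proof}

The cover below is a version of the one built from a Cohen presentation in \cite[Section 4]{CMPST} for type $\mathrm E_8$ and in \cite{Hayashi} for all types. Written as a tensor product, it needs neither completeness nor a coefficient ring.

\begin{proof}[Proof of Theorem~\ref{thm.A}]
By Lemma~\ref{lem.double}, $R$ is a rational double point. Theorem~\ref{thm.B}, with the rescaling in its proof, gives generators $x,y,z$ of $\m$ with $x^2=F(y,z)$ for some $F$ in the table. Since $30$ is a unit of $R$, they define a homomorphism $A\to R$. Set
\[
T=R\otimes_AB=R[u,v]/(\xi-x,\ \eta-y,\ \zeta-z).
\]
By Proposition~\ref{prop.Klein} and base change, $R\to T$ is finite and has an $R$-linear retraction. In particular it is injective, so $\dim T=2$. Every maximal ideal of $T$ contains $\m$, hence $\eta$ and $\zeta$, hence $u$ and $v$. On the other hand,
\[
T/(u,v)=R/(x,y,z)=k.
\]
Thus $T$ is a Noetherian local ring of dimension $2$ whose maximal ideal is generated by $u$ and $v$. It is therefore regular.
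\end{proof}

\end{document}
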